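\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\thnorm}[1]{\lVert #1\rVert_{\mathit{Th}}}
\newcommand{\harnorm}[1]{\lVert #1\rVert_{L^2}}
\newcommand{\onenorm}[1]{\lVert #1\rVert_{L^1}}
\newcommand{\infnorm}[1]{\lVert #1\rVert_{L^\infty}}

\title{An elementary comparison of the Thurston and harmonic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Brock and Dunfield bounded the ratio of the harmonic and Thurston
  norms of a closed hyperbolic 3-manifold in terms of its volume and
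  injectivity radius. We give a short proof of both of their
  inequalities, with the constant $10\pi$ lowered to $8\pi$. The proof
  uses no minimal surfaces, no special functions, and no prior estimate
  of a Margulis number. One step is a two-paragraph proof of the
  $\log 3$ theorem of Culler and Shalen.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed oriented hyperbolic 3-manifold. There are two
standard ways to measure a class $\phi \in H^1(M;\R)$. The
\emph{Thurston norm} $\thnorm{\phi}$ records how complicated a surface
dual to $\phi$ has to be, and the \emph{harmonic norm} $\harnorm{\phi}$
is the $L^2$-norm of the harmonic 1-form in the class. We recall the
definitions in Section~\ref{sec:norms}. Building on work of Kronheimer
and Mrowka \cite{KM} and of Bergeron, \c{S}eng\"un, and Venkatesh
\cite{BSV}, Brock and Dunfield proved:

\begin{theorem}[{\cite[Theorem 1.2]{BD}}]\label{thm:BD}
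  If $M$ is a closed orientable hyperbolic 3-manifold and
  $\phi \in H^1(M;\R)$, then
  \[
    \frac{\pi}{\sqrt{\vol(M)}}\,\thnorm{\phi} \leq \harnorm{\phi}
    \leq \frac{10\pi}{\sqrt{\inj(M)}}\,\thnorm{\phi}.
  \]
\end{theorem}

Their proof has three substantial inputs. The first is the existence,
regularity, and stability theory of least area surfaces. The second is
the expansion of harmonic functions on $\HH$ in spherical harmonics and
hypergeometric functions. The third is the theorem of Culler and Shalen
\cite{CS2} that $0.29$ is a Margulis number when $H^1(M;\R) \neq 0$,
which rests on their $\log 3$ theorem and its refinements
\cite{CS1, ACCS}, and so on Patterson--Sullivan theory and the tameness
theorem.

Several other approaches have appeared since. Lin \cite{Lin} derived the
first inequality from the Seiberg--Witten equations. Stern \cite{Stern}
and Bray and Stern \cite{BS} bounded the Thurston norm using level sets
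of harmonic maps to the circle. Connell and Wang \cite{CW} obtained the
second inequality, with an unspecified constant but in much greater
generality, from straight simplices, elliptic estimates, and the
Margulis lemma. Han treated cusped manifolds \cite{Han1}, and improved
the dependence on $\inj(M)$ when the volume is bounded \cite{Han2}.

Our purpose is to prove Theorem~\ref{thm:BD} without any of the three
inputs above. The argument gives a slightly better constant:

\begin{theorem}\label{thm:main}
  If $M$ is a closed orientable hyperbolic 3-manifold and
  $\phi \in H^1(M;\R)$, then
  \begin{equation}\label{eq:main}
    \frac{\pi}{\sqrt{\vol(M)}}\,\thnorm{\phi} \leq \harnorm{\phi}
    \leq \frac{8\pi}{\sqrt{\inj(M)}}\,\thnorm{\phi}.
  \end{equation}
\end{theorem}

Apart from textbook geometry and the basic properties of the two norms,
the proof quotes one result, the classical theorem of Jaco and Shalen on
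two-generator subgroups (Theorem~\ref{thm:JS}). That theorem is also
used in \cite{CS2}, so it was already part of the original proof.

\subsection{Proof highlights}
As in \cite{BD}, we compare the Thurston norm with the $L^1$- and
$L^\infty$-norms of the harmonic form. Both comparisons are quick
applications of known methods. For the first, we adapt Stern's level set
argument \cite{Stern}, using the sectional curvature in place of the
scalar curvature. For the second, we follow \cite{BSV, CW} and integrate
over straight triangles.

The main task is then to bound the $L^\infty$-norm by the $L^2$-norm. We
keep the plan of \cite{BD}, which is to estimate the form on a ball in
$\HH$ and then to count how often the ball covers a point of $M$. Our
contribution lies in how these two steps are done. For the estimate, we
pair the form with a Killing field. The result is a harmonic
\emph{function}, and its mean value property replaces the series
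expansion. For the count, we show that a small triangle with vertices in
one orbit can only come from commuting elements. This reduces to the
$\log 3$ theorem, which we deduce from the fact that a finite forest has
no more edges than vertices. We do not know an earlier source for this
proof of the $\log 3$ theorem.

\section{The two norms}\label{sec:norms}

\subsection{Conventions}
From now on $M = \Gamma\backslash\HH$ is closed, connected, and
oriented. Functions are integrated against Riemannian volume or area,
balls are open, and $\Delta = \operatorname{div}\operatorname{grad}$.
Distinct points in a $\Gamma$-orbit are at least $2\inj(M)$ apart.

Each nontrivial element of $\Gamma$ has an axis, and two such elements
commute exactly when their axes agree. For $g, h \in \Gamma$, it follows
that
\begin{equation}\label{eq:commute}
  \text{if $g$ commutes with $h^{-1}gh$, then $g$ commutes with $h$.}
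\end{equation}
Indeed, when $g \neq 1$ the hypothesis says that $h$ preserves the axis
of $g$, and $h$ cannot reverse this axis since $\Gamma$ acts freely.

We will twice use the following unfolding formula. Let $G$ be a discrete
torsion-free group of isometries of $\HH$ with fundamental domain $D$.
For a measurable set $E \subset \HH$ and a continuous $G$-invariant
function $w \geq 0$, cutting $E$ along the translates of $D$ gives
\begin{equation}\label{eq:unfold}
  \int_E w = \int_D \#\{g \in G : gq \in E\}\; w(q)\,dq.
\end{equation}

\subsection{The harmonic norm}
A class $\phi \in H^1(M;\R)$ has a unique harmonic representative
$\alpha$, meaning that both $\alpha$ and $*\alpha$ are closed. The
$L^p$-norms of $\alpha$ are those of its pointwise length
$\abs{\alpha}$, and $\harnorm{\phi} = \harnorm{\alpha}$. If $S$ is an
oriented surface Poincar\'e dual to $\phi$, then
\begin{equation}\label{eq:flux}
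  \harnorm{\alpha}^2 = \int_M \alpha \wedge *\alpha = \int_S *\alpha.
\end{equation}

\subsection{The Thurston norm}
For a closed oriented surface $S$, let $\chi_-(S)$ be the sum of $-\chi$
over the components that are not spheres. For $\phi \in H^1(M;\Z)$, the
number $\thnorm{\phi}$ is the least value of $\chi_-(S)$ among embedded
surfaces $S$ dual to $\phi$. This extends to a continuous homogeneous
function on $H^1(M;\R)$ by \cite{Thurston}.

\section{Level sets and straight triangles}

Here we relate the Thurston norm directly to the harmonic form.

\begin{theorem}\label{thm:surfaces}
  Let $\alpha$ be the harmonic representative of a nonzero class
  $\phi \in H^1(M;\Z)$. Then
  \[
    \textup{(a)}\quad \pi\thnorm{\phi} \leq \onenorm{\alpha},
    \qquad\qquad
    \textup{(b)}\quad \harnorm{\alpha}^2 \leq
      2\pi\thnorm{\phi}\infnorm{\alpha}.
  \]
\end{theorem}

Write $\alpha = df$ with $f \colon M \to \R/\Z$. On the open set $U$
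where $\alpha \neq 0$, let $\II$ be the second fundamental form of the
level sets of $f$. The next lemma does the job that the stability
inequality does in \cite{BD}.

\begin{lemma}\label{lem:bochner}
  $\int_U \abs{\II}^2\abs{\alpha} \leq 2\onenorm{\alpha}$.
\end{lemma}

\begin{proof}
  At a point of $U$, write $\nabla\alpha$ as a matrix in an orthonormal
  frame whose third vector is $\nabla f/\abs{\nabla f}$. Its upper left
  $2 \times 2$ block is $\pm\abs{\alpha}\,\II$, and its third column is
  $d\abs{\alpha}$. Hence
  $\abs{\nabla\alpha}^2 \geq \abs{\alpha}^2\abs{\II}^2 +
  \bigl|d\abs{\alpha}\bigr|^2$.

  For $\delta > 0$, put $w = (\abs{\alpha}^2 + \delta)^{1/2}$. The Ricci
  curvature is $-2$, so Bochner's formula
  $\frac12\Delta\abs{\alpha}^2 = \abs{\nabla\alpha}^2 - 2\abs{\alpha}^2$
  gives
  \[
    w\,\Delta w = \abs{\nabla\alpha}^2 - \abs{dw}^2 - 2\abs{\alpha}^2.
  \]
  On $U$ we have $\abs{dw} \leq \bigl|d\abs{\alpha}\bigr|$, so
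  $w\,\Delta w \geq \abs{\alpha}^2(\abs{\II}^2 - 2)$. Off $U$ we have
  $dw = 0$, so $\Delta w \geq 0$. Since $\int_M \Delta w = 0$, we get
  \[
    \int_U \abs{\II}^2\,\frac{\abs{\alpha}^2}{w}
    \leq 2\int_U \frac{\abs{\alpha}^2}{w} \leq 2\onenorm{\alpha}.
  \]
  Now let $\delta \to 0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
  (a) By Sard's theorem, for almost every $t$ the level set
  $S_t = f^{-1}(t)$ is an embedded surface in $U$ dual to $\phi$. The
  closed form $*\alpha$ has positive integral on each component of
  $S_t$, and $\pi_2(M) = 0$, so no component is a sphere. By the Gauss
  equation, $S_t$ has curvature
  $-1 + \det\II \geq -1 - \frac12\abs{\II}^2$. Thus Gauss--Bonnet gives
  \[
    2\pi\thnorm{\phi} \leq -2\pi\chi(S_t)
    \leq \int_{S_t} \bigl(1 + \tfrac12\abs{\II}^2\bigr).
  \]
  Integrating over $t \in \R/\Z$, and applying the coarea formula and
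  Lemma~\ref{lem:bochner}, we find
  \[
    2\pi\thnorm{\phi} \leq
    \int_U \bigl(1 + \tfrac12\abs{\II}^2\bigr)\abs{\alpha}
    \leq 2\onenorm{\alpha}.
  \]

  (b) We use the straightening argument of Gromov and Thurston
  \cite{Gromov}. Let $F$ be a closed connected oriented surface of
  positive genus with a map to $M$. It has a one-vertex triangulation
  with $2 - 2\chi(F)$ triangles. Homotope the map so that each triangle
  lifts to a possibly degenerate geodesic triangle in $\HH$. This does
  not change the integral of the closed form $*\alpha$. Each triangle
  now has area at most $\pi$, so
  \[
    \int_F *\alpha \leq \pi\bigl(2 - 2\chi(F)\bigr)\infnorm{\alpha}.
  \]
  Apply this to a connected $n$-fold cover of $F$, divide by $n$, and
  let $n \to \infty$. The result is
  $\int_F *\alpha \leq 2\pi\chi_-(F)\infnorm{\alpha}$. This also holds
  for a sphere, where both sides vanish. Sum over the components of a
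  surface realizing $\thnorm{\phi}$ and use (\ref{eq:flux}).
\end{proof}

\section{A pointwise bound on harmonic 1-forms}

The remaining ingredient is the following sharpening of
\cite[Theorem 4.1]{BD}, where the constant is $5$.

\begin{theorem}\label{thm:sup}
  Every harmonic 1-form $\alpha$ on $M$ satisfies
  \[
    \infnorm{\alpha} \leq \frac{4}{\sqrt{\inj(M)}}\,\harnorm{\alpha}.
  \]
\end{theorem}

It follows from one lemma about harmonic functions and one about orbits.

\begin{lemma}\label{lem:mean}
  Let $f$ be a harmonic function on $\HH$, and let $B_r$ be the ball of
  radius $r$ about $p$. Then
  \[
    4\pi(r - \tanh r)\,\abs{df_p}^2 \leq \int_{B_r} \abs{df}^2.
  \]
\end{lemma}

\begin{lemma}\label{lem:count}
  Suppose $H^1(M;\R) \neq 0$. Put $\epsilon = \inj(M)$ and
  $r = \max(\epsilon,\, 0.18)$. Then a ball of radius $r$ in $\HH$
  contains at most $2r/\epsilon$ points of any $\Gamma$-orbit.
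\end{lemma}

We deduce the theorem before proving the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
  We may assume $\alpha \neq 0$, so that $H^1(M;\R) \neq 0$. Take
  $\epsilon$ and $r$ as in Lemma~\ref{lem:count}. The lift of $\alpha$
  to $\HH$ is $df$ for a harmonic function $f$. Choose $p$ where
  $\abs{df}$ is largest. The two lemmas and (\ref{eq:unfold}) give
  \[
    4\pi(r - \tanh r)\,\infnorm{\alpha}^2 \leq \int_{B_r} \abs{df}^2
    \leq \frac{2r}{\epsilon}\,\harnorm{\alpha}^2,
  \]
  that is,
  \begin{equation}\label{eq:c}
    c(r)\,\infnorm{\alpha}^2 \leq \frac{\harnorm{\alpha}^2}{\epsilon}
    \qquad\text{where}\qquad
    c(r) = 2\pi\Bigl(1 - \frac{\tanh r}{r}\Bigr).
  \end{equation}
  The function $c$ is increasing because $\tanh$ is concave on
  $[0,\infty)$. As $\tanh(0.18) < 0.1782 = 0.99 \cdot 0.18$, we have
  $c(r) > 2\pi/100 > 1/16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
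  Take cylindrical coordinates about a geodesic through $p$ to which
  $\nabla f(p)$ is tangent, so that the metric is
  $d\rho^2 + \sinh^2\!\rho\,d\theta^2 + \cosh^2\!\rho\,dz^2$.
  Translations in $z$ are isometries, so $h = \partial f/\partial z$ is
  harmonic on $\HH$. We have $\abs{h(p)} = \abs{df_p}$ and
  $\abs{h} \leq \abs{df}\cosh\rho$. The sphere $\partial B_t$ has area
  $4\pi\sinh^2 t$, and $\rho \leq t$ on it. By the mean value property
  and Cauchy--Schwarz,
  \[
    \abs{df_p}^2 = h(p)^2
    \leq \frac{1}{4\pi\sinh^2 t}\int_{\partial B_t} h^2
    \leq \frac{1}{4\pi\tanh^2 t}\int_{\partial B_t} \abs{df}^2.
  \]
  Multiply by $4\pi\tanh^2 t$ and integrate over $0 < t < r$.
\end{proof}

For Lemma~\ref{lem:count} we need a substitute for the Margulis lemma,
which we prove in Section~\ref{sec:triangles}.

\begin{lemma}\label{lem:triangle}
  Suppose $H^1(M;\R) \neq 0$. Let $x, y \in \Gamma$ and $q \in \HH$. If
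  the triangle with vertices $q$, $xq$, $yq$ has perimeter less than
  $\log 3$, then $x$ and $y$ commute.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
  Since $2r/\epsilon \geq 2$, we may assume that the ball contains
  $n \geq 2$ points of the orbit. Call them $g_1q, \dots, g_nq$, with
  $g_1 = 1$. Their mutual distances are at least $2\epsilon$ and less
  than $2r$, so $r = 0.18$. As $6r = 1.08 < \log 3$,
  Lemma~\ref{lem:triangle} shows that the $g_i$ commute. They therefore
  preserve a common geodesic $L$.

  Nearest point projection to $L$ commutes with the $g_i$ and does not
  increase distances. So it sends the points $g_iq$ to $n$ distinct
  points of a single $\Gamma$-orbit, all in a segment of $L$ of length
  $2r$. Hence $2\epsilon(n - 1) \leq 2r$, and
  $n \leq r/\epsilon + 1 \leq 2r/\epsilon$.
\end{proof}

\begin{remark}
  A reader who is content to quote the Margulis number $0.29$ from
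  \cite{CS2} can skip the next section. With $0.145$ in place of $0.18$,
  that result makes the $g_i$ commute. Since $c(0.145) > 1/25$, the
  bound (\ref{eq:c}) then gives the constants $5$ and $10\pi$ of
  \cite{BD}.
\end{remark}

\section{Small triangles in an orbit}\label{sec:triangles}

Lemma~\ref{lem:triangle} follows from two facts about free groups. We
quote the first and prove the second.

\begin{theorem}[{Jaco and Shalen \cite[Theorem VI.4.1]{JS}}]
  \label{thm:JS}
  In the fundamental group of a closed orientable hyperbolic 3-manifold,
  every two-generator subgroup of infinite index is free.
\end{theorem}

\begin{theorem}[{The $\log 3$ theorem; see \cite{CS1, ACCS}}]
  \label{thm:log3}
  Suppose $u$ and $v$ freely generate a discrete group $G$ of isometries
  of $\HH$. Then for every $p \in \HH$,
  \[
    \frac{1}{1 + e^{d(p,up)}} + \frac{1}{1 + e^{d(p,vp)}}
    \leq \frac12.
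  \]
  In particular, one of $u$ and $v$ moves $p$ by at least $\log 3$.
\end{theorem}

To get into a subgroup of infinite index we pass to commutators, a
device found in \cite{SW, CS2}.

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
  The elements $x$, $y^{-1}$, and $x^{-1}y$ move $q$ by the three side
  lengths of the triangle. So both
  \[
    u = x \cdot y^{-1} \cdot (x^{-1}y) \qquad\text{and}\qquad
    v = x^{-1}ux = y^{-1} \cdot (x^{-1}y) \cdot x
  \]
  move $q$ by less than $\log 3$. They lie in $[\Gamma,\Gamma]$, which
  has infinite index since $H^1(M;\R) \neq 0$. Thus
  $\langle u, v\rangle$ is free by Theorem~\ref{thm:JS}. If it had rank
  two, then its generators $u$ and $v$ would be a free basis, contrary
  to Theorem~\ref{thm:log3}. So $u$ commutes with $v$, and hence with
  $x$ by (\ref{eq:commute}). Then $x$ commutes with
  $u^{-1}x = y^{-1}xy$, and hence with $y$ by (\ref{eq:commute}) again.
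\end{proof}

Culler and Shalen proved their theorem using a paradoxical decomposition
of the free group. We use its nonamenability in another standard form,
the isoperimetric inequality for a tree, and average over all orbits.

\begin{proof}[Proof of Theorem~\ref{thm:log3}]
  Let $B$ be the ball of radius $R$ about $p$. Joining each $g \in G$ to
  $ug$ and to $vg$ makes $G$ into a tree. For $q \in \HH$, the finite
  set $\{g : gq \in B\}$ spans a forest in this tree, which has no more
  edges than vertices. That is,
  \[
    \#\{g : gq \in B \cap u^{-1}B\} + \#\{g : gq \in B \cap v^{-1}B\}
    \leq \#\{g : gq \in B\}.
  \]
  Integrate over $q$ in a fundamental domain for $G$. By
  (\ref{eq:unfold}),
  \begin{equation}\label{eq:overlap}
    \vol(B \cap u^{-1}B) + \vol(B \cap v^{-1}B) \leq \vol(B).
  \end{equation}

  It remains to compute these overlaps as $R \to \infty$. Let $B'$ be
  the ball of radius $R$ about a point $p'$ at distance $\ell > 0$ from
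  $p$, and let $W$ be the half-space of points closer to $p'$ than to
  $p$. The plane $\partial W$ cuts $B \cap B'$ into two congruent
  halves, one of which is $B \cap W$. A ray from $p$ making angle
  $\theta$ with the segment $pp'$ enters $W$, and then stays there,
  exactly when $\cos\theta > \tanh(\ell/2)$; this is the formula for the
  angle of parallelism. The proportion of such directions is
  $\frac12\bigl(1 - \tanh(\ell/2)\bigr) = 1/(1 + e^{\ell})$. So polar
  coordinates about $p$ give
  \[
    \lim_{R \to \infty} \frac{\vol(B \cap B')}{\vol(B)}
    = \frac{2}{1 + e^{\ell}}.
  \]
  The centers of $u^{-1}B$ and $v^{-1}B$ are at distances $d(p,up)$ and
  $d(p,vp)$ from $p$. Dividing (\ref{eq:overlap}) by $2\vol(B)$ and
  letting $R \to \infty$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
  Both norms are homogeneous and continuous, so we may assume that
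  $\phi$ is a nonzero integral class. Let $\alpha$ be its harmonic
  representative. By Theorem~\ref{thm:surfaces}(a) and Cauchy--Schwarz,
  \[
    \pi\thnorm{\phi} \leq \onenorm{\alpha}
    \leq \sqrt{\vol(M)}\,\harnorm{\alpha},
  \]
  which is the first inequality of (\ref{eq:main}). By
  Theorems~\ref{thm:surfaces}(b) and \ref{thm:sup},
  \[
    \harnorm{\alpha}^2 \leq 2\pi\thnorm{\phi}\infnorm{\alpha}
    \leq \frac{8\pi}{\sqrt{\inj(M)}}\,\thnorm{\phi}\harnorm{\alpha},
  \]
  and cancelling $\harnorm{\alpha}$ gives the second.
\end{proof}

\begin{thebibliography}{ACCS}

\bibitem[ACCS]{ACCS} J.~W. Anderson, R.~D. Canary, M.~Culler, and
  P.~B. Shalen, \emph{Free Kleinian groups and volumes of hyperbolic
  3-manifolds}, J. Differential Geom. \textbf{43} (1996).

\bibitem[BSV]{BSV} N.~Bergeron, M.~H. \c{S}eng\"un, and A.~Venkatesh,
  \emph{Torsion homology growth and cycle complexity of arithmetic
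  manifolds}, Duke Math. J. \textbf{165} (2016). arXiv:1401.6989.

\bibitem[BS]{BS} H.~L. Bray and D.~L. Stern, \emph{Scalar curvature and
  harmonic one-forms on three-manifolds with boundary}.
  arXiv:1911.06803.

\bibitem[BD]{BD} J.~F. Brock and N.~M. Dunfield, \emph{Norms on the
  cohomology of hyperbolic 3-manifolds}, Invent. Math. \textbf{210}
  (2017). arXiv:1510.06292.

\bibitem[CW]{CW} C.~Connell and S.~Wang, \emph{Homological norms on
  nonpositively curved manifolds}. arXiv:1810.00124.

\bibitem[CS1]{CS1} M.~Culler and P.~B. Shalen, \emph{Paradoxical
  decompositions, 2-generator Kleinian groups, and volumes of hyperbolic
  3-manifolds}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[CS2]{CS2} M.~Culler and P.~B. Shalen, \emph{Margulis numbers
  for Haken manifolds}, Israel J. Math. \textbf{190} (2012).
  arXiv:1006.3467.

\bibitem[Gro]{Gromov} M.~Gromov, \emph{Volume and bounded cohomology},
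  Publ. Math. IH\'ES \textbf{56} (1982).

\bibitem[Han1]{Han1} X.~H. Han, \emph{Harmonic forms, minimal surfaces
  and norms on cohomology of hyperbolic 3-manifolds}. arXiv:2011.14457.

\bibitem[Han2]{Han2} X.~H. Han, \emph{Thurston norms, $L^2$-norms,
  geodesic laminations, and Lipschitz maps}. arXiv:2310.18093.

\bibitem[JS]{JS} W.~H. Jaco and P.~B. Shalen, \emph{Seifert fibered
  spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979),
  no.~220.

\bibitem[KM]{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{Scalar
  curvature and the Thurston norm}, Math. Res. Lett. \textbf{4} (1997).

\bibitem[Lin]{Lin} F.~Lin, \emph{Monopole Floer homology and the
  spectral geometry of three-manifolds}. arXiv:1705.08817.

\bibitem[SW]{SW} P.~B. Shalen and P.~Wagreich, \emph{Growth rates,
  $\Z_p$-homology, and volumes of hyperbolic 3-manifolds}, Trans. Amer.
  Math. Soc. \textbf{331} (1992).

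\bibitem[Ste]{Stern} D.~L. Stern, \emph{Scalar curvature and harmonic
  maps to $S^1$}, J. Differential Geom. \textbf{122} (2022).
  arXiv:1908.09754.

\bibitem[Thu]{Thurston} W.~P. Thurston, \emph{A norm for the homology of
  3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339.

\end{thebibliography}

\end{document}
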